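# A short proof of the converse of Berndtsson's theorem on direct images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Yang proved that a Hermitian line bundle $L$ on a projective fibration is semi-positive if $p_*(K_{X/Y}\otimes L\otimes E)$ is Griffiths semi-positive for every semi-positive line bundle $E$. We give a short proof by testing with the explicit metrics $(1+|z/\delta|^{2k}+|w|^{2k})^{-1}$ on $\mathcal O(k)$. It needs no gluing of metrics and no second-order estimates, and it removes their non-vanishing hypothesis. A variant proves their non-compact version, with fewer hypotheses and for continuous metrics.

## 1. Introduction

Throughout, $p:X\to Y$ is a proper holomorphic submersion with fibres $X_y$ of dimension $n$, and $\dim Y\ge1$. The last condition is tacit in [XY26]; over a point the positivity hypotheses below are vacuous. Line bundles are holomorphic, metrics are smooth unless stated otherwise, and "psh" means plurisubharmonic.

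### Known results

Berndtsson [B09] proved that if $X$ is Kähler and $L$ is semi-positive, then $p_*(K_{X/Y}\otimes L)$ is Nakano semi-positive. Converse results for Bergman kernels of Euclidean domains are due to Li and Zhou [LZ] and to Xu and Yang [XY25]. Li, Xu and Zhou proved a converse for the product of a ball and a projective manifold, with $L$ pulled back from the second factor (see [XY26, Theorem 1.2]).

For general fibrations, the best result, and the only proof I know of, is the following.

**Theorem** (Xu–Yang [XY26, Theorem 1.4]). *Let $X$ be projective, and let $L$ be a Hermitian line bundle with $H^0(X_y,K_{X_y}\otimes L)\ne0$ for some $y$. If $p_*(K_{X/Y}\otimes L\otimes E)$ is Griffiths semi-positive for every semi-positive Hermitian line bundle $E$ on $X$, then $L$ is semi-positive.*

They also prove a stronger form [XY26, Theorem 3.1]. There $X$ may be non-compact but must carry a positive line bundle $A$ with $H^0(X,A)\neq0$, and only the relative Bergman kernel metrics are assumed semi-positive.

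### What is new

The main contribution is a simpler proof of their theorem. It gives a slightly stronger statement.

**Theorem A.** *Let $X\subset\mathbb P^N$ be a projective manifold and $L$ a Hermitian line bundle on $X$. Suppose that $p_*(K_{X/Y}\otimes L\otimes E)$ is Griffiths semi-positive for every semi-positive Hermitian line bundle $E$ on $X$. Then $L$ is semi-positive.*

*It suffices to assume this for $E=\mathcal O_X(k)$, $k\ge1$, with the metrics $1/\sum|P_i|^2$, where the $P_i$ are finitely many homogeneous polynomials of degree $k$ without common zero in $\mathbb P^N$.*

Changing only the test metrics gives their stronger form, with both non-vanishing hypotheses removed.

**Theorem B.** *Let $X$ carry a positive line bundle, and let $L$ be a line bundle with a continuous metric. Suppose that, for every semi-positive Hermitian line bundle $E$ on $X$, the relative Bergman kernel metric on $K_{X/Y}\otimes L\otimes E$ has semi-positive curvature or is identically $+\infty$. Then the local weights of $L$ are psh.*

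The idea of concentrating Bergman kernels on a thin tube is due to Xu and Yang. For Euclidean domains, [XY25, §3.1] localizes to a ball and shrinks the ball, building on [B06, Lemma 3.1]. The lemma in Section 3 follows that pattern. On a compact manifold, the difficulty is to localize with smooth, globally semi-positive metrics. The new point is that a single algebraic formula does this, for arbitrarily thin tubes over a *fixed* ball in the base.

Besides elementary facts on psh functions, we use two classical theorems [GH, Chapter 1, §4].

- **Serre.** If $E$ is an ample line bundle and $F$ is any line bundle on a projective manifold, then $F\otimes E^j$ is generated by global sections for large $j$.
- **Kodaira** (for Theorem B only). A positive line bundle on a compact complex manifold is ample.

Both serve only to supply sections that do not vanish at a given point, in place of the non-vanishing hypotheses of [XY26].

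## 2. What the hypothesis says

A chart $(t,z)$ on $X$ is *adapted* if $t=(t_1,\dots,t_m)$ is pulled back from a chart on $Y$. Then $z\in\mathbb C^n$ is a coordinate on each fibre $X_t$.

Let $F$ be a Hermitian line bundle with a holomorphic frame $\mathbf e$ on such a chart. For $f\in H^0(X_t,K_{X_t}\otimes F)$, write $f=f(z)\,dz\otimes\mathbf e$ in the chart. Put $\|f\|^2=\int_{X_t}|f|^2$, where $|f|^2$ is the density given locally by $|f(z)|^2|\mathbf e|^2d\lambda(z)$ and $\lambda$ is Lebesgue measure. Define
$$B_F(t)=\sup\{|f(0)|^2:\ f\in H^0(X_t,K_{X_t}\otimes F),\ \|f\|\le1\}.$$
We use only the following property of $F$.

> $(*)$ In every adapted chart and frame, $\log B_F(t)$ is psh, with the constant $-\infty$ allowed.

Griffiths semi-positivity of $p_*(K_{X/Y}\otimes F)$ means that $\log\|\xi_t\|$ is psh for every local holomorphic family of functionals $\xi_t\in H^0(X_t,K_{X_t}\otimes F)^*$. A family is holomorphic if its pairing with every local holomorphic section of the direct image is holomorphic [XY26, §2]. The evaluations $\xi_t(f)=f(0)$ form such a family, and $\|\xi_t\|^2=B_F(t)$. So Griffiths semi-positivity implies $(*)$.

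Also, $\log B_F$ is by definition the restriction to $\{z=0\}$ of the local weight of the relative Bergman kernel metric. So in both theorems the hypothesis gives $(*)$ for $F=L\otimes E$.

## 3. Localization

Fix an adapted chart $U$ containing $P=\{|t|\le r,\ |z|\le r\}$. Fix a holomorphic frame $\ell$ of $L$ on $U$, with $|\ell|^2=e^{-\varphi}$ and $\varphi$ continuous. For $0<\delta<r$, let $D_\delta\subset U\cap X_0$ be the ball $\{t=0,\ |z|<\delta\}$.

**Lemma.** *Let $E$ be a line bundle on $X$ that is ample on $X_0$. Let $s$ be a holomorphic frame of $E$ on $U$ whose restriction to $U\cap X_0$ extends to a holomorphic section over $X_0$, also written $s$.*

*Suppose that for each $\delta\in(0,r)$ there are metrics on the bundles $E^k$, $k\ge1$, such that each $L\otimes E^k$ satisfies $(*)$ and the functions $\gamma_k=|s^k|^2$ have these properties:*

- **(a)** *$\mu_k(|z|)\le\gamma_k\le1$ on $P\cap\{|z|<\delta\}$, where the $\mu_k$ are positive continuous functions tending pointwise to $1$ on $[0,\delta)$;*
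- **(b)** *$\gamma_k\to0$ pointwise on $X_0\setminus\overline{D_\delta}$;*
- **(c)** *$\gamma_k\le3\gamma_j$ on $X_0$ whenever $k\ge j$.*

*Then, for $0<\varepsilon<r$,*
$$\varphi(0,0)\le \mathcal M_\varepsilon\,\varphi(\cdot,0),\tag{1}$$
*where $\mathcal M_\varepsilon$ is the mean over the circle $t=(\varepsilon e^{i\theta},0,\dots,0)$.*

*Proof.* By Serre's theorem, choose $j\geq 1$ and $g\in H^0(X_0,K_{X_0}\otimes L\otimes E^j)$ with $g(0)=1$ in the frame $\ell\otimes s^j$. Now fix $\delta$, and write $B_k=B_{L\otimes E^k}$ in the frame $\ell\otimes s^k$.

*Lower bound at $t=0$.* For $k>j$ let $g_k=g\otimes s^{k-j}$, so that $g_k(0)=1$. The density $|g_k|^2$ vanishes where $s=0$ and equals $(\gamma_k/\gamma_j)|g|^2$ elsewhere. By (c) it is at most $3|g|^2$. Hence (a), (b) and dominated convergence give
$$\frac1{B_k(0)}\le\|g_k\|^2\longrightarrow\int_{D_\delta}|g(z)|^2e^{-\varphi(0,z)}\,d\lambda .\tag{2}$$

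*Upper bound for $|t|\le r$.* Put
$$\varphi_\delta(t)=\max_{|z|\le\delta}\varphi(t,z),\qquad c_k=\int_{|z|<\delta}\mu_k(|z|)\,d\lambda .$$
Then $c_k\to\lambda(D_\delta)$. For $f\in H^0(X_t,K_{X_t}\otimes L\otimes E^k)$, property (a) and the sub-mean value inequality for $|f(z)|^2$ on spheres give
$$\|f\|^2\ge e^{-\varphi_\delta(t)}\int_{|z|<\delta}|f(z)|^2\mu_k(|z|)\,d\lambda\ge c_k\,e^{-\varphi_\delta(t)}|f(0)|^2 .$$
Thus $\log(c_kB_k)\le\varphi_\delta$.

*Conclusion.* By $(*)$,
$$\log\big(c_kB_k(0)\big)\le \mathcal M_\varepsilon\log(c_kB_k)\le \mathcal M_\varepsilon\varphi_\delta .$$
Letting $k\to\infty$ and using (2), we obtain
$$-\log\Big(\frac1{\lambda(D_\delta)}\int_{D_\delta}|g(z)|^2e^{-\varphi(0,z)}\,d\lambda\Big)\le \mathcal M_\varepsilon\varphi_\delta .$$
Finally let $\delta\to0$, keeping $g$ and $\varepsilon$ fixed. Since $\varphi$ is uniformly continuous on $P$ and $g(0)=1$, this gives (1). ∎

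## 4. Proof of Theorem A

Fix $x\in X$ and $v\in T_xX$ with $dp(v)\ne0$. Such vectors are dense in $T_xX$, so it suffices to show that the curvature of $L$ is non-negative on $v$.

**Coordinates.** Choose a linear form $s$ with $s(x)\ne0$, and affine coordinates $w$ on $\{s\ne0\}=\mathbb C^N$ centred at $x$. Choose coordinates $t$ on $Y$ centred at $p(x)$, with $dp(v)=\partial/\partial t_1$. Since $v\notin T_xX_0$, there is a linear map $z:\mathbb C^N\to\mathbb C^n$ that kills $v$ and is bijective on $T_xX_0$. Then $(t,z)$ is an adapted chart on a neighbourhood $U\subset X$ of $x$, and in this chart $v=\partial/\partial t_1$. Shrink $U$ so that $L$ has a frame on it, with weight $\varphi$.

Multiply $w$ by a large constant, leaving the function $z$ unchanged, so that
$$X\cap\{|w|\le1\}\subset U.\tag{3}$$
Choose $r>0$ so small that the chart contains $P=\{|t|\le r,\ |z|\le r\}$ and $b:=\max_P|w|<1$.

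**The metrics.** For $0<\delta<r$ and $k\geq1$, define a metric on $\mathcal O(k)$ by
$$\boxed{\ |s^k|^2=\gamma_k:=\frac1{1+|z/\delta|^{2k}+|w|^{2k}}\ }\tag{4}$$
where the norms of $z$ and $w$ are Euclidean. By the multinomial theorem, the denominator is a sum of squared moduli of polynomials in $w$ of degree at most $k$. These include $1,w_1^k,\dots,w_N^k$, so as sections of $\mathcal O(k)$ they have no common zero on $\mathbb P^N$.

Thus (4) is a metric of the form stated in the theorem. It is a pull-back of the Fubini–Study metric, hence smooth and semi-positive on all of $\mathbb P^N$. By hypothesis, $L\otimes\mathcal O_X(k)$ satisfies $(*)$.

**Properties (a)–(c).** Property (a) holds with
$$\mu_k(|z|)=\big(1+|z/\delta|^{2k}+b^{2k}\big)^{-1}.$$
On $\{s=0\}$ every $\gamma_k$ vanishes. Elsewhere put $M=\max(1,|z/\delta|,|w|)$, so that
$$\tfrac13M^{-2k}\le\gamma_k\le M^{-2k}.$$
This gives (c). A point of $X_0$ with $M=1$ lies in $U$ by (3), and therefore in $\overline{D_\delta}$. This gives (b).

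The lemma, with $E=\mathcal O_X(1)$, now yields (1). Hence
$$\frac{\partial^2\varphi}{\partial t_1\partial\bar t_1}(0,0)=\lim_{\varepsilon\to0}\frac{\mathcal M_\varepsilon\varphi(\cdot,0)-\varphi(0,0)}{\varepsilon^2}\ge0 .$$
So the curvature of $L$ is non-negative on $v$. ∎

This completes the proof of the main theorem of [XY26].

## 5. Proof of Theorem B

Without a projective embedding of $X$, we replace (4) using the standard device of a cut-off logarithmic pole, which also appears in [XY26]. Our pole does not depend on $\delta$, and this keeps $r$ fixed.

Let $\varphi$ be a weight of $L$ in an adapted chart. Call a complex line in the chart non-vertical if $t$ is not constant on it. It suffices to prove the sub-mean value inequality on small circles about each point $x$ of each non-vertical line. Indeed, $\varphi$ is then subharmonic on those lines, and by continuity on all lines.

**Coordinates.** After an affine change of adapted coordinates, $x=0$ and the line is the $t_1$-axis. Let $(A,h_A)$ be positive. By Kodaira's theorem, $A$ is ample on $X_0$. Replacing $A$ by a power, choose $\sigma\in H^0(X_0,A)$ with $\sigma(x)\ne0$. Extend its germ at $x$ to a local holomorphic frame of $A$ on $X$, still written $\sigma$.

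Write $w=(t,z)$. After a dilation, the ball $U=\{|w|<2\}$ is relatively compact in the domains of the chart and of this frame. Multiply $\sigma$ by a small constant so that
$$\alpha:=-\log|\sigma|^2_{h_A}>1\quad\text{on }U\cup X_0 .$$
On $U$, the function $\alpha$ is smooth and strictly psh.

**The metrics.** Choose $\rho\in C_c^\infty(U)$ with $\rho\ge0$ and $\rho=1$ near $\{|w|\le1\}$. Choose a smooth convex function $\chi\ge0$ on $\mathbb R$ that vanishes exactly on $(-\infty,0]$ and satisfies $\chi(a)=a-1$ for $a\ge2$. For an integer $q\geq 1$ and $0<\delta<1$, define on $U$
$$G=q\alpha+1+\rho\log|w|^2,\qquad u_\delta=\rho\,\chi(|z|^2-\delta^2),\qquad \psi_\delta=\chi(G)+u_\delta .$$

The function $\rho\log|w|^2+u_\delta$ has support in $\operatorname{supp}\rho$ and is psh near $\{|w|\le1\}$. On $\{|w|\geq1\}$ its Levi form is bounded uniformly in $\delta$. We can therefore fix $q$ so that $G+u_\delta$ is psh on $U$ for all $\delta$.

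Since $G\to-\infty$ at $x$, the term $\chi(G)$ vanishes near $x$, so $\psi_\delta$ is smooth. We can also fix $r>0$, independently of $\delta$, with
$$P=\{|t|\le r,\ |z|\le r\}\subset\{|w|<1,\ G<0\}.$$

As $\alpha>1$, the open sets $\{|w|<1\}$ and $\{G>2\}$ cover $U$.

- On $\{|w|<1\}$ we have $\psi_\delta=\chi(G)+\chi(|z|^2-\delta^2)$. This is psh, positive where $|z|>\delta$, and zero on $P\cap\{|z|\le\delta\}$.
- On $\{G>2\}$ we have $\psi_\delta=G-1+u_\delta$. This is psh, positive, and equal to $q\alpha$ outside $\operatorname{supp}\rho$.

Put $E=A^q$ and $s=\sigma^q$. Define a metric $h$ on $E$ by $|s|_h^2=e^{-\psi_\delta}$ on $U$ and $h=h_A^q$ outside $\operatorname{supp}\rho$. The two definitions agree on the overlap, and $h$ is smooth and semi-positive.

**Conclusion.** For $\delta<r$ we have $|s|_h=1$ on $P\cap\{|z|\le\delta\}$ and $|s|_h<1$ on $X_0\setminus\overline{D_\delta}$. So the metrics $h^k$ satisfy (a)–(c), with $\mu_k=1$. By hypothesis each $L\otimes E^k$ satisfies $(*)$. The lemma gives (1), which is the required inequality. ∎

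## 6. Comparison with the earlier proof

Three parts of the proof in [XY26] are absent from the proof of Theorem A.

1. **The second-order estimates (their Step 2).** Their tube is $\{|t|\le r,\ |z-a(t)|\le\delta r\}$, with $r$ chosen after $\delta$. The localization error must therefore be compared with a curvature term of order $r^2$. This takes three Taylor expansions, four estimates and a balancing of constants. Here $r$ is fixed while $\delta\to0$, so continuity of $\varphi$ removes the error.
2. **The construction of the twist (their Step 3).** It uses two nested regularized maxima, a cut-off pole, a convex truncation and a gluing. Formula (4) replaces all of these.
3. **The exceptional set.** They first discard a pluripolar set and the zeros of a section of $A$. Here the test section is taken after twisting, so the argument works at every point.

## References

[B06] B. Berndtsson, *Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains*, Ann. Inst. Fourier 56 (2006), 1633–1662.

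[B09] B. Berndtsson, *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. (2) 169 (2009), 531–560.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[LZ] Z. Li and X. Zhou, *On the positivity of direct image bundles*, Izv. Math. 87 (2023), 987–1010.

[XY25] W. Xu and H. Yang, *On the converse of Prékopa's theorem and Berndtsson's theorem*, arXiv:2501.11456.

[XY26] W. Xu and H. Yang, *A converse of Berndtsson's theorem on the positivity of direct images*, arXiv:2601.12825.
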